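\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\bsq}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
{\Large\bf The Shor--Sloane Packings from the Parallelogram Law}\\[\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

For $m$ a power of 2, Shor and Sloane found an optimal packing of $m^2+m-2$ subspaces of dimension $m/2$ in $\RR^m$. We deduce their theorem directly from their recursion and the parallelogram law, without using a group.

\section{Introduction}

Write $G(m,n)$ for the set of $n$-dimensional subspaces of $\RR^m$. Given $P,P'\in G(m,n)$, choose orthonormal bases $u_1,\ldots,u_n$ of $P$ and $v_1,\ldots,v_n$ of $P'$, one pair at a time, making $u_j\cdot v_j=\cos\theta_j$ as large as possible at each step. The $\theta_j\in[0,\pi/2]$ are the principal angles, and the distance from $P$ to $P'$ is given by
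$$d^2(P,P')=\sin^2\theta_1+\cdots+\sin^2\theta_n~.$$
Conway, Hardin and Sloane \cite{CHS}, using a result of Rankin \cite{Ran}, showed that among more than $m(m+1)/2$ such subspaces there are always two with
\begin{equation}\label{bound}
d^2(P,P')\le \frac{n(m-n)}{m}~.
\end{equation}
This is the ``orthoplex bound''. Shor and Sloane \cite{SS} gave a recursive list of $(m-1)(m+2)$ subspaces that attains it, for $m=2^i$ and $n=m/2$. Their proof relies on the transitivity of a Clifford group, which is left for the reader to check.

Calderbank, Hardin, Rains, Shor and Sloane (\cite{CHRSS}, Theorem~1) then obtained the packing as a family of eigenspaces for an extraspecial 2-group, the group of real Pauli matrices. The shortest forms of this argument known to us are those of Creignou (\cite{Cre}, Proposition~15) and, in complex space, Roy (\cite{Roy}, Theorem~8.1). To reach the theorem of \cite{SS} by this route, one works out products and traces in the group, picks out and counts the symmetric elements (they correspond to the zeros of a binary quadratic form), and matches their eigenspaces with the recursive list. Packings with the same parameters have also been built from mutually unbiased bases and block designs when $m$ is a power of 4 \cite{BH}, and from Hadamard matrices of order $m/2$ when $8$ divides $m$ \cite{KN}.

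The proof given here needs none of those three steps. Once the subspaces $0$ and $\RR^m$ are added to the list, the recursion is seen to be a similarity of Euclidean spaces. It therefore carries orthogonal bases to orthogonal bases, and both the number of subspaces and their distances can be read off.

The ingredients are not new. The passage from subspaces to symmetric matrices is due to \cite{CHS}, and the matrices that occur are the same orthogonal system as in \cite{CHRSS}, \cite{Cre}. The step from $A$ to $(A,\pm A)$ is Sylvester's way of doubling a Hadamard matrix \cite{Syl}. What we add is that the recursion of \cite{SS} consists of nothing more than this kind of doubling. Section~2 contains the linear algebra, and Section~3 the construction and the theorem. No result is assumed from the papers cited.

\section{The reflections}

Let $M_n$ be the space of real $n\times n$ matrices, with $\|A\|^2$ the sum of the squares of the entries and $\langle A,B\rangle$ the corresponding inner product. Let $S_n$ be the subspace of symmetric matrices. Vectors are rows, and $t$ denotes transposition.

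A subspace $P$ of $\RR^m$ is determined by its {\em reflection} $R_P\in S_m$, which acts as $+1$ on $P$ and $-1$ on $P^\perp$. This is an orthogonal matrix, so $\|R_P\|^2=m$. For $P,P'\in G(m,n)$ we have the standard formula\footnote{This is Theorem~5.1 of \cite{CHS}, and here is the proof. If $j<k$, the vector $u_j\cos s+u_k\sin s$ was available at step $j$, so its inner product with $v_j$ is greatest at $s=0$. Hence $u_k\cdot v_j=0$, and similarly $u_j\cdot v_k=0$. Since $R_P-R_{P'}=2\sum_j(u_j^tu_j-v_j^tv_j)$, its squared length is $8n-8\sum_{j,k}(u_j\cdot v_k)^2=8\sum_j\sin^2\theta_j$.}
\begin{equation}\label{dist}
d^2(P,P')=\tfrac18\,\|R_P-R_{P'}\|^2~.
\end{equation}

Three kinds of subspace of $\RR^{2n}$ will be needed. If $P\subseteq\RR^n$ has reflection $R$ and $Q\in M_n$ is an orthogonal matrix, then $P\oplus P$, $P\oplus P^\perp$ and the graph $\{(x,xQ):x\in\RR^n\}$ have the respective reflections
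\begin{equation}\label{refl}
\blk R00R,\qquad \blk R00{-R},\qquad \blk 0Q{Q^t}0.
\end{equation}
For the last of these, note that the matrix fixes $(x,xQ)$ and negates $(x,-xQ)$.

By an {\em orthoplex} in a Euclidean space we mean an orthogonal basis together with its negatives.

\paragraph{Lemma.}
{\em Let $\sQ$ be an orthoplex in $M_n$ and $\sR$ an orthoplex in $S_n$. As $Q$ runs through $\sQ$ and $R$ through $\sR$, the matrices
\begin{equation}\label{four}
\blk Q00Q,\quad \blk Q00{-Q},\quad \blk 0QQ0,\quad \blk 0Q{-Q}0
\end{equation}
form an orthoplex in $M_{2n}$, and the matrices \eqref{refl} form an orthoplex in $S_{2n}$.}

\paragraph{Proof.}
The linear maps
$$(A,B,C,D)\mapsto\blk{A+B}{C+D}{C-D}{A-B},\qquad (A,B,C)\mapsto\blk{A+B}{C}{C^t}{A-B}$$
take $M_n\oplus M_n\oplus M_n\oplus M_n$ onto $M_{2n}$ and $S_n\oplus S_n\oplus M_n$ onto $S_{2n}$. By the parallelogram law, $\|A+B\|^2+\|A-B\|^2=2\|A\|^2+2\|B\|^2$, both maps double all squared lengths, and so send orthoplexes to orthoplexes. Placing a copy of $\sQ$ in each summand $M_n$ and a copy of $\sR$ in each summand $S_n$ gives an orthoplex in each direct sum. The images are \eqref{four} and \eqref{refl}. \bsq

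\section{The construction}

We recall the definitions of \cite{SS}. Put $\sQ_1=\{(1),(-1)\}$, and for $i\ge2$ let $\sQ_i$ consist of the matrices \eqref{four} with $Q\in\sQ_{i-1}$. (In \cite{SS} these are written as Kronecker products.) The members of $\sQ_i$ are signed permutation matrices of order $2^{i-1}$, and in particular are orthogonal.

The subspaces are listed by generator matrices, a matrix standing for the span of its rows:
\begin{align*}
\sC_1&=\{(1~~0),\ (0~~1),\ (1~~1),\ (1~~{-1})\}~,\\
\sC_i&=\left\{(I~0),\ (0~I),\ \blk P00P,\ \blk P00{P^\perp},\ (I~Q)\ :\ P\in\sC_{i-1},\ Q\in\sQ_i\right\}
\end{align*}
for $i\ge2$. The last three types are the three kinds of subspace described in Section~2. It is plain from the recursion that each member of $\sC_i$ is a subspace of $\RR^{2^i}$ of dimension $2^{i-1}$.

\paragraph{Theorem {\rm (Shor and Sloane)}.}
{\em For every $i\ge1$, with $m=2^i$, the list $\sC_i$ yields exactly $(m-1)(m+2)$ members of $G(m,m/2)$. Two of them are at distance $\sqrt{m/2}$ if they are orthogonal complements, and at distance $\sqrt{m/4}$ otherwise.}

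\paragraph{Proof.}
Let $\sR_i=\{R_P:P\in\sC_i\}\cup\{I,-I\}$, and let $\sR_0=\{(1),(-1)\}$. For every $i\ge1$, the set $\sR_i$ consists of the matrices \eqref{refl} with $R\in\sR_{i-1}$ and $Q\in\sQ_i$. This is just the definition of $\sC_i$, the choices $R=\pm I$ supplying $\pm I$ and the reflections of $(I~0)$ and $(0~I)$.

Now $\sQ_1$ and $\sR_0$ are orthoplexes in $M_1=S_1=\RR$. By the Lemma and induction, $\sQ_i$ is an orthoplex in $M_{m/2}$ and $\sR_i$ is an orthoplex in $S_m$. Discarding $\pm I$ leaves
$$2\dim S_m-2=m(m+1)-2=(m-1)(m+2)$$
subspaces. The reflections of any two are opposite or perpendicular, and each has squared length $m$. So by \eqref{dist} the squared distance is $4m/8$ or $2m/8$ respectively, and the first case is that of orthogonal complements. \bsq

\bigskip
The packing thus attains \eqref{bound} and is optimal. For completeness we give the usual argument for the bound when $n=m/2$. Suppose $R_1,\ldots,R_N$ are the reflections of $N>\dim S_m$ members of $G(m,m/2)$. There is a nontrivial relation $\sum a_j(I+R_j)=0$. Each $R_j$ has trace $0$, so $\sum a_j=0$, and hence $\sum a_jR_j=0$ with coefficients of both signs. Therefore
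$$0\le\Bigl\|\sum_{a_j>0}a_jR_j\Bigr\|^2=\sum_{a_j>0}\ \sum_{a_k<0}a_j|a_k|\,\langle R_j,R_k\rangle~.$$
Some $\langle R_j,R_k\rangle$ with $j\ne k$ is then nonnegative, and \eqref{dist} gives $d^2\le m/4$ for that pair.

Since the proof never multiplies two members of $\sQ_i$ or $\sR_i$, it applies equally to other packings. Let $i\ge2$ and $n=2^{i-1}$, and in the last step of the recursion replace each $(I~Q)$ by $(I~UQ)$, where $U\in M_n$ is any fixed orthogonal matrix. The set $U\sQ_i$ is again an orthoplex of orthogonal matrices, so the conclusion of the Theorem still holds.

These packings are not all congruent. Let $U$ be the rotation through $\alpha\in(0,\pi/2)$ in the plane of the first and last coordinates of $\RR^n$. Let $P\in\sC_{i-1}$ be the span of the first $n/2$ coordinate vectors, and $\Pi$ the orthogonal projection onto $P$. The packing contains $P\oplus P$ and $(I~U)$, and the squared cosines of their principal angles are the eigenvalues of $\frac12(\Pi+U\Pi U^t)$. On the plane of the rotation these are $\frac12(1\pm\cos\alpha)$, so one of the angles is $\alpha/2$. A single packing has only finitely many principal angles, and we obtain uncountably many incongruent optimal packings for each $m=2^i\ge4$.

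\end{document}
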